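# Planar Graphs are 3-Colourable with Clustering Linear in the Maximum Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every planar graph with maximum degree $\Delta$ has a 3-colouring whose monochromatic components have $O(\Delta)$ vertices. This answers a question of Dujmović, Esperet, Morin, Walczak and Wood from 2020, who proved a bound of $O(\Delta^2)$. The proof adapts the layered partitions that were introduced to bound the queue-number of planar graphs. We show that a planar graph can be cut into a graph of bounded treewidth along well-separated paths, each with one vertex per layer. Two colours handle what remains, and the third repairs the cuts. The linear bound extends to graphs of bounded Euler genus, and to every class that excludes an apex graph as a minor. In this generality it is optimal, since $K_5$-minor-free graphs can require clustering $\Omega(\Delta)$.

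## 1 Introduction

Four colours suffice to colour a planar graph properly. How close to proper can a colouring with three colours be? A *monochromatic component* of a vertex-coloured graph is a component of the subgraph induced by one colour class. A colouring has *clustering* $k$ if every monochromatic component has at most $k$ vertices.

With two colours, the Hex Lemma [12] shows that clustering is unbounded even for planar graphs of maximum degree 6. With three colours it is still unbounded, but the known examples have vertices of large degree [2, 14]. In 1997, Kleinberg, Motwani, Raghavan and Venkatasubramanian [14] asked whether planar graphs are 3-colourable with clustering bounded by a function of the maximum degree $\Delta$. The question was repeated in [15].

Esperet and Joret [10] answered it positively, with a bound of $\Delta^{O(\Delta)}$, and Liu and Oum [16] extended the positive answer to all proper minor-closed classes. Liu and Wood [17] found the first polynomial bound for planar graphs, namely $O(\Delta^{37})$. Dujmović, Esperet, Morin, Walczak and Wood [5] then proved a bound of $O(\Delta^2)$ for graphs of bounded layered treewidth, which include planar graphs, and $O(\Delta^5)$ for graphs excluding a fixed minor. They asked whether clustering $O(\Delta)$ is achievable for planar graphs [5, Section 4]. To our knowledge, their bound has not been improved since. For bounds in terms of the number of vertices, see [7, 8, 15].

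### 1.1 Main Results

We answer the question of [5].

**Theorem 1.** *Every planar graph with maximum degree $\Delta\geq 1$ is 3-colourable with clustering $O(\Delta)$.*

A graph is *apex* if it can be made planar by deleting one vertex. Theorem 1 generalises as follows.

**Theorem 2.** *For every apex graph $X$ there is a constant $c_X$ such that every $X$-minor-free graph with maximum degree $\Delta\geq1$ is 3-colourable with clustering $c_X\Delta$.*

This covers graphs of Euler genus $g$, which exclude $K_{3,2g+3}$, and it covers $K_5$-minor-free graphs. The best previous bound for these classes was $O(\Delta^2)$ [5]. The dependence on $\Delta$ in Theorem 2 cannot be improved.

**Theorem 3.** *For every integer $k\geq1$ there is a $K_5$-minor-free graph with maximum degree at most $18k+6$ that has no 3-colouring with clustering $k$.*

Our starting point is the notion of a *layered partition*, due to Dujmović, Joret, Micek, Morin, Ueckerdt and Wood [6]. This is a partition whose quotient has bounded treewidth and whose parts have few vertices in each layer of a layering. We use a variant, called a *fencing*, in which the thin parts are kept apart from each other and each has its own layering. The bounded treewidth of a quotient shows that cutting along these parts leaves a graph of bounded treewidth. Their thinness lets us repair the cuts at a cost linear in $\Delta$.

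Two further ingredients are borrowed. The rule for choosing shortest paths, so that each remaining region sees two earlier parts, is due to van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich and Siebertz [13]. Thickening such paths into balls appears in [1, 4].

### 1.2 Outline

Section 2 collects the tools and defines fencings. Section 3 turns a fencing into a colouring. Section 4 constructs fencings of planar graphs and proves Theorem 1. Section 5 proves Theorems 2 and 3. Section 6 lists what remains open.

## 2 Tools

Graphs are finite and simple. A set of vertices is *connected* if it induces a connected subgraph. Two sets *touch* if they intersect or are joined by an edge.

### 2.1 Treewidth and Partitions

We use two standard facts about tree-decompositions. First, any family of pairwise intersecting connected sets is met by a single bag. Second, gluing two graphs of treewidth at most $t$ along a clique gives a graph of treewidth at most $t$.

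The next result follows from the tree-partition theorem of Ding and Oporowski.

**Lemma 4** ([2, 3]). *For $t,\Delta\geq1$, every graph with treewidth at most $t$ and maximum degree at most $\Delta$ is 2-colourable with clustering $24t\Delta$.*

**Lemma 5.** *Let $X_1,\dots,X_m$ be disjoint connected sets in a graph of treewidth at most $t$, and let $\emptyset\neq Z_i\subseteq X_i$. Identifying each $Z_i$ into one vertex $z_i$ gives a graph of treewidth at most $2t+1$.*

*Proof.* Add $z_i$ to every bag that meets $X_i$, and then delete the vertices of $Z_i$ from all bags. The bags containing $z_i$ form a subtree, since $X_i$ is connected. Each bag at most doubles in size. ∎

Let $\Gamma_m$ be the grid on $\{1,\dots,m\}^2$ with parallel diagonals added to its squares, and with one corner of degree 2 then joined to every boundary vertex.

**Lemma 6** (Fomin, Golovach and Thilikos [11]). *There is a constant $c_0$ such that every connected planar graph of treewidth at least $c_0m$ can be contracted to $\Gamma_m$.*

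For a partition $\mathcal P$ of $V(G)$, the *quotient* $G/\mathcal P$ has the parts as its vertices, with two parts adjacent if they touch. The following consequence of Lemma 6 is proved by a standard argument.

**Lemma 7.** *Let $\mathcal P$ be a partition of a planar graph $G$ in which each part induces a connected subgraph of diameter at most $d$. If $G/\mathcal P$ has treewidth at most $t$, then $G$ has treewidth less than $c_0m$, where $m:=(d+1)(t+3)+1$.*

*Proof.* We may assume that $G$ is connected. If the conclusion fails, then there is a contraction map $\phi:V(G)\to V(\Gamma_m)$. Let $I:=[d+2,m-d-1]$. For each of the $t+2$ values $x=a(d+1)+1$ with $1\leq a\leq t+2$, call $\{x\}\times I$ a *row* and $I\times\{x\}$ a *column*.

A walk of length at most $d$ in $\Gamma_m$ that starts in $I\times I$ never reaches the boundary. So each of its steps changes each coordinate by at most 1. Hence the image of a part meets at most one row and at most one column.

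For each row and each column, consider the set of parts whose images meet their union. These sets are connected in $G/\mathcal P$ and pairwise intersect, so some bag of at most $t+1$ parts meets all of them. But the images of these $t+1$ parts miss some row and some column, a contradiction. ∎

### 2.2 Layerings and Fencings

A *layering* of a graph is an ordered partition $(L_0,\dots,L_m)$ of its vertices such that the ends of each edge lie in the same layer or in consecutive layers.

A *fence* in a graph $G$ consists of two disjoint vertex sets, the *spine* $Y$ and the *sleeve* $N$, together with a layering of $G[Y\cup N]$ in which every layer meets $Y$. Its *layered width* is the maximum number of vertices of $Y$ in one layer.

A *fencing* is a collection of fences $(Y_i,N_i)$ such that no two of the sets $Y_i\cup N_i$ touch. Its *residue* is the graph obtained from $G$ by doing the following for each $i$:

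- delete all edges between $Y_i$ and $N_i$, and
- make any two vertices of $Y_i$ in the same or consecutive layers adjacent.

An *$(\ell,t)$-fencing* is a fencing whose fences have layered width at most $\ell$ and whose residue has treewidth at most $t$. An $(\ell,t)$-fencing of $G$ is also an $(\ell,t)$-fencing of each spanning subgraph of $G$. So we may add edges when constructing one, regardless of the effect on degrees.

## 3 Clustered Colourings via Fencings

Both of our upper bounds come from the following lemma.

**Lemma 8.** *For all positive integers $\delta,\ell,t$ there is a constant $C$ with the following property. Let $G$ be a graph with maximum degree $\Delta\geq1$, such that every minor $H$ of $G$ has at most $\delta|V(H)|$ edges. If $G$ has an $(\ell,t)$-fencing, then $G$ is 3-colourable with clustering $C\Delta$.*

The plan is to 2-colour the residue, and then give colour 3 to each sleeve vertex that agrees in colour with a neighbour in its spine. This could create a long component of colour 3, if a spine and its sleeve keep changing colour at the same places. We prevent this by identifying a few vertices beforehand. The spine can then change colour only at places where the sleeve is forced not to.

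*Proof.* Remove from each sleeve the vertices with no neighbour in its spine. This does not change the residue $J$. Define
$$w:=3(\delta+1),\qquad c:=\delta w\ell,\qquad b:=2w+2,\qquad s:=\max\{2c,b\ell\}.$$

Consider a fence $(Y,N)$ with layers $L_j$, where $L_j:=\emptyset$ for indices out of range. Each layer has at most $3\ell\Delta$ vertices of $N$. For an interval $I$ of integers, let $L_I:=\bigcup_{j\in I}L_j$. A path *traverses* $I$ if it lies in $G[N\cap L_I]$ and joins the first layer of $I$ to the last. Note that a connected subset of $N$ that meets $L_\alpha$ and $L_\beta$ contains a path traversing any given subinterval of $[\alpha,\beta]$.

**Claim 1.** *If $|I|=w$, then there are at most $c$ disjoint paths traversing $I$.*

*Proof.* Suppose there are $m$ such paths. Split $I$ into $\delta+1$ triples of consecutive integers. Each path has a vertex in the middle layer of each triple, and this vertex has a neighbour in $Y$ within that triple. So each path has at least $\delta+1$ neighbours in $Y\cap L_I$. Contracting the paths gives a minor with at most $m+w\ell$ vertices and at least $(\delta+1)m$ edges. Thus $(\delta+1)m\leq\delta(m+w\ell)$, and so $m\leq c$. ∎

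By Menger's Theorem, for each such $I$ there is a set $S_I\subseteq N\cap L_I$ of at most $c$ vertices that meets every path traversing $I$.

**Identifications.** For each integer $q$, define the *block* $Y_q:=Y\cap L_{[qb,\,(q+1)b-1]}$ and the intervals
$$W_q:=[qb-w-1,\,qb+w],\qquad I_q^-:=[qb-w-1,\,qb-2],\qquad I_q^+:=[qb+1,\,qb+w].$$
The intervals $W_q$ are pairwise disjoint. The intervals $I_q^-$ and $I_q^+$ lie in $W_q$ and have $w$ elements each. If a vertex lies in $N\cap L_{I_q^-}$, then all its neighbours in $Y$ are in $Y_{q-1}$. If it lies in $N\cap L_{I_q^+}$, then they are all in $Y_q$.

For each component $R$ of $G[N\cap L_{W_q}]$, let
$$Z_R:=V(R)\cap\big(S_{I_q^-}\cup S_{I_q^+}\big).$$

Let $J^*$ be obtained from $J$ by identifying each non-empty block into one vertex, and each non-empty set $Z_R$ into one vertex, for all fences. The non-empty blocks and the sets $V(R)$ are pairwise disjoint and connected in $J$. By Lemma 5, $J^*$ has treewidth at most $2t+1$. Each identified set has at most $s$ vertices, so $J^*$ has maximum degree at most $s(\Delta+3\ell)$.

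Apply Lemma 4 to $J^*$ and pull the colouring back to $J$. We obtain $\psi:V(G)\to\{1,2\}$ that is constant on each block and on each $Z_R$. As a colouring of $J$, it has clustering
$$k:=24(2t+1)s^2(\Delta+3\ell).$$

**The colouring.** For each fence $(Y,N)$, give colour 3 to every $v\in N$ that has a neighbour $y\in Y$ with $\psi(y)=\psi(v)$. Every other vertex keeps its colour under $\psi$.

No edge between a spine and its sleeve is now monochromatic. So each monochromatic component of colour 1 or 2 is connected in $J$, and has at most $k$ vertices.

Let $Q$ be the vertex set of a monochromatic component of colour 3. Distinct fences do not touch, so $Q$ lies in the sleeve of a single fence $(Y,N)$. Let $L_\alpha$ and $L_\beta$ be the first and last layers that meet $Q$.

**Claim 2.** *If $W_q\subseteq[\alpha,\beta]$, then $Y_{q-1}$ and $Y_q$ have the same colour.*

*Proof.* The set $Q$ contains a path traversing $W_q$. This path lies in one component $R$ of $G[N\cap L_{W_q}]$, and it has subpaths traversing $I_q^-$ and $I_q^+$. So it contains vertices $z^-\in S_{I_q^-}$ and $z^+\in S_{I_q^+}$. Both are in $Z_R$, and hence $\psi(z^-)=\psi(z^+)$. Both were recoloured, so $\psi(z^-)$ is the colour of $Y_{q-1}$ and $\psi(z^+)$ is the colour of $Y_q$. ∎

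Let $M:=[\alpha+b,\beta-b]$. By Claim 2, all blocks that meet $L_{[\alpha+b-1,\,\beta-b+1]}$ have the same colour. Each vertex of $Q\cap L_M$ agrees under $\psi$ with a neighbour in one of these blocks. So $\psi$ is constant on $Q\cap L_M$. Edges within $N$ belong to $J$, so each component of $G[Q\cap L_M]$ has at most $k$ vertices.

Since $Q$ is connected, each such component meets the first or the last layer of $M$. If it also meets $L_{[\alpha+b+w,\,\beta-b-w]}$, then it contains a path traversing the first $w$ or the last $w$ integers of $M$. By Claim 1, there are at most $2c$ components of this kind. All other vertices of $Q$ lie in the first or last $b+w$ layers of $[\alpha,\beta]$. Therefore
$$|Q|\leq 2ck+2(b+w)\cdot3\ell\Delta.$$
Both this bound and $k$ are at most $C\Delta$, for some $C$ depending only on $\delta,\ell,t$. ∎

## 4 Proof of Theorem 1: Planar Graphs

In view of Lemma 8, it remains to construct fencings. The next theorem is our main structural result. The condition involving $r$ is needed in Section 5.

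**Theorem 9.** *There is a constant $t_0$ such that the following holds. For every plane triangulation $G$ with at least four vertices and every $r\in V(G)$, there is a $(1,t_0)$-fencing of $G$ in which one fence has spine $\{r\}$, and all other fences are at distance at least 4 from $r$.*

*Proof of Theorem 1 assuming Theorem 9.* Graphs with at most three vertices are trivial. Every other planar graph is a spanning subgraph of a triangulation, and so has a $(1,t_0)$-fencing. Apply Lemma 8 with $\delta=3$. ∎

We use the following description of boundaries in a triangulation $G$ drawn on the sphere. Suppose that $D$ and $V(G)\setminus D$ are non-empty and connected. The edges leaving $D$ form a minimal cut, so they are dual to a cycle. Thus there is a simple closed curve $\gamma_D$ that separates $D$ from the other vertices, crosses each edge leaving $D$ once, and is otherwise disjoint from $G$. Edges that are consecutive along $\gamma_D$ lie on a common face.

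**Observation 10.** *Let $B$ and $B'$ be disjoint connected sets outside $D$ that together contain all neighbours of $D$. Then the edges from $D$ to $B$ are consecutive along $\gamma_D$.*

Indeed, suppose that two edges to $B$ alternate along $\gamma_D$ with two edges to $B'$. Then paths through $B$ and $B'$ would cross in the disc bounded by $\gamma_D$ that avoids $D$.

*Proof of Theorem 9.* We construct connected sets $D_1,D_2,\dots$ and paths $P_1,P_2,\dots$, where $P_i$ is a shortest path in $G[D_i]$. The *ball* $B_i$ is the set of vertices at distance at most 3 from $P_i$ in $G[D_i]$. We maintain two invariants:

- the union of the balls is connected, and
- each component of the rest of $G$ has neighbours in at most two balls.

Start with $D_1:=V(G)$ and let $P_1$ be the single vertex $r$. While the balls do not cover $G$, let $D_i$ be the vertex set of a component of $G-(B_1\cup\dots\cup B_{i-1})$. By the first invariant, $V(G)\setminus D_i$ is connected.

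If $D_i$ has neighbours in only one ball, let $P_i$ be a single vertex of $D_i$ with a neighbour in that ball.

Otherwise $D_i$ has neighbours in exactly two balls $B$ and $B'$. By Observation 10, there are exactly two places along $\gamma_{D_i}$ at which an edge to $B$ is next to an edge to $B'$. At each place the two edges lie on a triangle, so they have a common end in $D_i$. Let $P_i$ be a shortest path in $G[D_i]$ between these two vertices, which may coincide. Extend $P_i$ through the two triangles to a chord of $\gamma_{D_i}$. Within the disc containing $D_i$, this chord separates the edges to $B$ from the edges to $B'$, except for those incident with $P_i$.

Call the vertex set of a component of $G[D_i]-V(P_i)$ an *$i$-side*. In all cases we have shown:

$(\ast)$ *each $i$-side has neighbours in at most one of $B_1,\dots,B_{i-1}$.*

Each component of $G[D_i]-B_i$ lies in an $i$-side, so the second invariant is maintained. So is the first, since $P_i$ has a neighbour in an earlier ball for $i\geq2$.

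**The fences.** Let $Y_i:=V(P_i)$, and let $N_i$ be the set of vertices of $D_i\setminus Y_i$ with a neighbour in $Y_i$. Say $P_i=(p_0,\dots,p_m)$. Put each $v\in Y_i\cup N_i$ in layer $\min\{\operatorname{dist}_{G[D_i]}(p_0,v),\,m\}$. This is a layering, and $p_j$ is the only vertex of $Y_i$ in layer $j$.

For $i<j$, either $D_j\subseteq D_i\setminus B_i$, or $D_j$ does not touch $D_i$. In both cases $D_j$ does not touch $Y_i\cup N_i$. So these fences form a fencing of layered width 1. All but the first avoid $B_1$, and so are at distance at least 4 from $r$. The residue $J$ is obtained from $G$ by deleting the edges between $Y_i$ and $N_i$ for each $i$. It remains to bound its treewidth.

**A planar supergraph of $J$.** For each $i$ and each $i$-side $C$, add to $J$ a new vertex $h_C$ adjacent to every vertex of $N_i\cap C$. Call the resulting graph $\widehat J$. We show that $\widehat J$ is planar.

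The set $Y_i\cup B_1\cup\dots\cup B_{i-1}$ is connected, and $C$ is a component of the rest of $G$. So $V(G)\setminus C$ is connected. By $(\ast)$ and Observation 10, the edges from $C$ to $Y_i$ are consecutive along $\gamma_C$. Subdivide each of them once, and join the subdivision vertices by a path that follows $\gamma_C$.

Each face crossed by this path has all its vertices in $Y_i\cup(N_i\cap C)$, with at least one in $N_i\cap C$. So the paths for different sides cross different faces, and all of them can be drawn at once. Contract each path to a vertex $h_C$, and delete the edges from $h_C$ to $Y_i$. This gives a drawing of $\widehat J$ without crossings.

**A partition of $\widehat J$.** The *parts of step $i$* are the singletons $\{p\}$ for $p\in Y_i$, and the sets
$$\Omega_C:=\{h_C\}\cup(B_i\cap C)$$
for the $i$-sides $C$. The parts of all steps form a partition $\mathcal P$ of $\widehat J$. A shortest path in $G[D_i]$ from a vertex of $B_i\cap C$ to $Y_i$ stays in $B_i\cap C$ until its last vertex. So every vertex of $\Omega_C$ is within distance 3 of $h_C$ in $\widehat J[\Omega_C]$. Hence each part induces a connected subgraph of diameter at most 6.

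We claim that $\widehat J/\mathcal P$ has treewidth at most 3. Let $A_i$ be the set of parts that contain a neighbour of $D_i$ lying outside $D_i$. Suppose that $D_i$ has a neighbour in an earlier ball $B_a$. Then $D_i\subseteq D_a\setminus B_a$. So $D_i$ lies in one $a$-side $C$ and has no neighbour in $Y_a$. All its neighbours in $B_a$ are therefore in $\Omega_C$. By the second invariant, $|A_i|\leq2$.

For each step $i$, form a path of bags as follows.

- First take $A_i\cup\{\{p\},\{p'\}\}$ for the edges $pp'$ of $P_i$, in order. If $P_i$ is a single vertex $p$, take $A_i\cup\{\{p\}\}$ instead.
- Then take $A_i\cup\{\Omega_C\}$ for the $i$-sides $C$, in any order.

For $j\geq2$, let $i<j$ be maximum with $D_j\subseteq D_i$. Then $D_j$ is a component of $G[D_i]-B_i$, and lies in some $i$-side $C$. Thus $A_j\subseteq A_i\cup\{\Omega_C\}$. Join one bag of step $j$ to the bag $A_i\cup\{\Omega_C\}$. This gives a tree of bags in which the bags containing any given part form a subtree.

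An edge of $\widehat J/\mathcal P$ from a part of step $j$ to a part of an earlier step has its other end in $A_j$, and so lies in a bag. The only edges between parts of the same step $j$ are the edges of $P_j$. This is because $P_j$ is an induced path, distinct $j$-sides do not touch, and the edges from $Y_j$ to the $j$-sides have been deleted. So we have a tree-decomposition with bags of size at most 4, as claimed.

By Lemma 7 with $d=6$ and $t=3$, the graph $\widehat J$ has treewidth less than $43c_0$. So does its subgraph $J$. ∎

## 5 Proof of Theorem 2: Excluded Apex Minors

By Mader's Theorem [18], for every graph $X$ there is an integer $\delta$ such that every $X$-minor-free graph $H$ has at most $\delta|V(H)|$ edges. So Theorem 2 follows from Lemma 8 and the next result.

**Theorem 11.** *For every apex graph $X$ there are integers $\ell,t$ such that every $X$-minor-free graph has an $(\ell,t)$-fencing.*

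We first state the structure theorem that we need. A graph $G$ is *strongly $k$-almost-embeddable* if there is a set $A$ of at most $k$ vertices such that $G-A=G_0\cup G_1\cup\dots\cup G_s$, where $s\leq k$ and the following hold.

- $G_0$ is embedded in a surface of Euler genus at most $k$, with disjoint facial cycles $O_1,\dots,O_s$.
- $G_1,\dots,G_s$ are disjoint, and $V(G_0)\cap V(G_i)=V(O_i)$.
- Each $G_i$ with $i\geq1$ has bags $(U_x:x\in V(O_i))$ of size at most $k+1$, with $x\in U_x$. Each edge of $G_i$ lies in a bag. For each vertex $v$ of $G_i$, the set $\{x:v\in U_x\}$ is non-empty and connected in $O_i$.
- No vertex of $A$ has a neighbour in $G_0$ outside $O_1\cup\dots\cup O_s$.

Cliques in such a graph have at most $8k$ vertices (see [6, Section 6.1]).

**Theorem 12** (Dvořák and Thomas [9]; see [6, Section 6.1]). *For every apex graph $X$ there is an integer $k$ with the following property. Every $X$-minor-free graph is a spanning subgraph of a graph built from the empty graph by repeatedly gluing on a strongly $k$-almost-embeddable graph along a (possibly empty) clique.*

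We also use the cutting construction of [6, Section 5]. It produces a planar graph with all copies of the cut vertices on one face, which gives the following.

**Lemma 13** ([6]). *Let $r$ be a vertex of a connected graph of Euler genus $g$. Then there is a set $Z$, the union of at most $\max\{2g,1\}$ shortest paths starting at $r$, whose contraction to one vertex gives a planar graph.*

The next lemma deals with a single piece.

**Lemma 14.** *For every $k$ there are integers $\ell,t$ such that the following holds. For every strongly $k$-almost-embeddable graph $G$ and every clique $K$ of $G$, there is an $(\ell,t)$-fencing of $G$ in which all fences are at distance at least 3 from $K$.*

*Proof of Theorem 11 assuming Lemma 14.* We follow the gluing process in Theorem 12. Suppose that $G'$ has an $(\ell,t)$-fencing with residue $J'$, and that a piece $G''$ is glued to $G'$ along a clique $K$. Apply Lemma 14 to $G''$ and $K$, and let $J''$ be the residue. Take all the fences of $G'$ and of $G''$. No two of them touch. Since $K$ is a clique, it meets at most one fence of $G'$.

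If $K$ meets no spine, then $K$ is a clique in both $J'$ and $J''$. The new residue is obtained by gluing them along $K$, so it has treewidth at most $t$.

Otherwise $K$ contains a vertex $y$ of the spine of a fence $(Y,N)$ of $G'$. Let $N'$ be the set of vertices of $G''-K$ with a neighbour in $K\cap Y$. Add $N'$ to the sleeve $N$, placing it in the layer of $y$. Every neighbour of $N'$ in $Y\cup N$ lies in $K$, and so is equal or adjacent to $y$. Thus we still have a layering.

The set $N'$ does not touch the other fences of $G'$, which avoid $K$. It does not touch the fences of $G''$, which are at distance at least 3 from $K$. The new residue is obtained by gluing $J'$ and $J''-(K\cap Y)$ along $K\setminus Y$, which is a clique in both. So it has treewidth at most $t$. ∎

*Proof of Lemma 14.* Use the notation in the definition above. Let
$$S:=V(O_1)\cup\dots\cup V(O_s)\cup\big(K\cap V(G_0)\big).$$
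Form $G_0^+$ from $G_0$ by adding a vertex $r$ adjacent to all of $S$, and to one vertex in each component of $G_0$ that avoids $S$. Adding one handle for each $O_i$ and for each vertex of $K\cap V(G_0)$ shows that the Euler genus $g$ of $G_0^+$ is bounded in terms of $k$.

The *depth* of a vertex of $G_0^+$ is its distance from $r$. A path in $G$ from a vertex of $G_0$ to $K$ uses only edges of $G_0$ until it first meets $S$. So every vertex of depth at least 4 is at distance at least 3 from $K$ in $G$. Moreover, all edges of $G$ incident with such a vertex belong to $G_0$.

Let $Z$ be given by Lemma 13 for $G_0^+$ and $r$. It has at most $\ell:=\max\{2g,1\}$ vertices of each depth. Contract $Z$ to a vertex $z$, and extend the resulting planar graph to a triangulation on the same vertex set. Apply Theorem 9 with root $z$, and keep all fences except the one with spine $\{z\}$. (If there are fewer than four vertices, keep no fences.) These fences are at distance at least 4 from $Z$ in $G_0^+$. In particular, their vertices have depth at least 4.

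We add one more fence. Its spine $Y$ is the set of vertices of $Z$ of depth at least 5, and we omit it if $Y$ is empty. Its sleeve $N$ is the set of neighbours of $Y$ outside $Z$. The depths occurring in $Y$ form an interval. Layer $Y\cup N$ by depth, moving any vertex whose depth is outside this interval into the nearest layer within it. This fence has layered width at most $\ell$, its vertices have depth at least 4, and it touches none of the other fences. So we have a fencing of $G$ at distance at least 3 from $K$.

Let $J$ be its residue. Let $T$ consist of:

- the set $A$,
- the vertices of $Z\setminus\{r\}$ of depth at most 4, and
- the bags $U_x$ with $x\in Z\cap S$, wherever defined.

Then $|T|\leq k+4\ell+\ell(k+1)$, so it suffices to bound the treewidth of $J-T$.

In $J-T$ there are no edges between $Y$ and the other vertices. The graph $J[Y]$ has treewidth less than $2\ell$, using pairs of consecutive layers as bags.

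For the other vertices, start with the tree-decomposition of width at most $t_0$ given by Theorem 9, and delete $z$ from it. (If there were fewer than four vertices, use a single bag.) It covers all vertices of $G_0-Z$, all edges of $G_0-Z$ that remain in $J$, and all edges added within the spines that came from Theorem 9. For each $x\in V(O_i)\setminus Z$, add $U_x$ to every bag containing $x$. Then remove $T$ from all bags.

Every edge of $G_i-T$ is now in a bag. For a vertex $v$ of $G_i-T$, the set $\{x:v\in U_x\}$ avoids $Z$ and is connected in $O_i$. No edge of $O_i$ was deleted when forming the residue, since its ends have depth 1. So the bags containing $v$ form a subtree. We obtain a tree-decomposition of $J-T-Y$ with bags of size at most $(t_0+1)(k+1)$. Hence the treewidth of $J$ is bounded in terms of $k$. ∎

### 5.1 Tightness

*Proof of Theorem 3.* Let $H$ be the $(k+1)\times(k+1)$ grid with parallel diagonals added to its squares. For each triangular face of $H$, add $3k$ new vertices, each adjacent to the three vertices of that face. The resulting graph $G$ has maximum degree at most $18k+6$. It is obtained from a planar graph by gluing copies of $K_4$ along triangles. Since $K_5$ is 4-connected, $G$ has no $K_5$ minor.

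Suppose that $G$ has a 3-colouring with clustering $k$. No triangular face of $H$ receives all three colours. Otherwise at least $k$ of its $3k$ new vertices would share a colour with one vertex of the face, giving a monochromatic component with at least $k+1$ vertices.

So each triangular face has zero or two edges whose ends differ in colour. These faces generate the cycle space of $H$, and hence every cycle of $H$ has an even number of such edges. It follows that $H$ has a 2-colouring with exactly the same monochromatic edges. By the Hex Lemma [12], this 2-colouring has a monochromatic path joining two opposite sides of $H$. The path has at least $k+1$ vertices and is monochromatic in the original colouring, a contradiction. ∎

## 6 Open Problems

1. What is the optimal clustering for planar graphs? We have not shown that Theorem 1 is tight, since the graphs in Theorem 3 are not planar. The best lower bound we know is $\Omega(\sqrt\Delta)$; see [5, 10]. For an example, take a path on $k+1$ vertices, and join both ends of each edge to all vertices of a new path on $3k^2$ vertices. Clustering $k$ forces the two ends to have the same colour, which is impossible for all $k$ edges at once.

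2. Does Theorem 2 hold for every excluded minor? Our gluing argument needs the fences of each piece to stay away from its attachment clique. This can fail when a vertex of that clique has neighbours throughout the surface.

3. Is clustering $O(\Delta)$ achievable for every class that admits layered partitions in the sense of [6]? Claim 1 uses the excluded minor in an essential way.

## References

[1] I. Abraham, C. Gavoille, A. Gupta, O. Neiman and K. Talwar. Cops, robbers, and threatening skeletons: padded decomposition for minor-free graphs. *SIAM J. Comput.* 48, 2019.

[2] N. Alon, G. Ding, B. Oporowski and D. Vertigan. Partitioning into graphs with only small components. *J. Combin. Theory Ser. B* 87, 2003.

[3] G. Ding and B. Oporowski. Some results on tree decomposition of graphs. *J. Graph Theory* 20, 1995.

[4] M. Distel, R. Hickingbotham, M. T. Seweryn and D. R. Wood. Powers of planar graphs, product structure, and blocking partitions. *Innov. Graph Theory* 1, 2024.

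[5] V. Dujmović, L. Esperet, P. Morin, B. Walczak and D. R. Wood. Clustered 3-colouring graphs of bounded degree. *Combin. Probab. Comput.* 31, 2022. arXiv:2002.11721.

[6] V. Dujmović, G. Joret, P. Micek, P. Morin, T. Ueckerdt and D. R. Wood. Planar graphs have bounded queue-number. *J. ACM* 67, 2020. arXiv:1904.04791.

[7] V. Dujmović, H. Houdrouge and P. Morin. 3-Colouring graphs excluding a fixed minor. 2026. arXiv:2607.02159.

[8] V. Dujmović, P. Morin, S. Norin and D. R. Wood. 3-Colouring planar graphs. 2025. arXiv:2507.03163.

[9] Z. Dvořák and R. Thomas. List-coloring apex-minor-free graphs. 2014. arXiv:1401.1399.

[10] L. Esperet and G. Joret. Colouring planar graphs with three colours and no large monochromatic components. *Combin. Probab. Comput.* 23, 2014.

[11] F. V. Fomin, P. Golovach and D. M. Thilikos. Contraction obstructions for treewidth. *J. Combin. Theory Ser. B* 101, 2011.

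[12] D. Gale. The game of Hex and the Brouwer fixed-point theorem. *Amer. Math. Monthly* 86, 1979.

[13] J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich and S. Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. *European J. Combin.* 66, 2017.

[14] J. Kleinberg, R. Motwani, P. Raghavan and S. Venkatasubramanian. Storage management for evolving databases. *Proc. 38th FOCS*, 1997.

[15] N. Linial, J. Matoušek, O. Sheffet and G. Tardos. Graph colouring with no large monochromatic components. *Combin. Probab. Comput.* 17, 2008.

[16] C.-H. Liu and S. Oum. Partitioning $H$-minor free graphs into three subgraphs with no large components. *J. Combin. Theory Ser. B* 128, 2018.

[17] C.-H. Liu and D. R. Wood. Clustered graph coloring and layered treewidth. 2019. arXiv:1905.08969.

[18] W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. *Math. Ann.* 174, 1967.
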